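\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\pf}{\noindent{\bf Proof:\ \ }}
\newcommand{\cqd}{{\hfill $\rule{2mm}{2mm}$}\vspace{5mm}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\lev}{\operatorname{lev}}

\begin{document}

\title{Value Sets of Fractional Ideals as Analytic Invariants of Plane Branches}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
key words: Plane Branches, Semimodules of Values, Analytic Invariants, Compactified Jacobians.
\end{center}

\begin{abstract}
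In this paper we study the collection $\VV(\OO)$ of the value sets of all fractional ideals of the local ring $\OO$ of a plane branch. In the topological classes for which it has been described, $\VV(\OO)$ depends only on the semigroup. We show that in general it can detect arbitrary algebraic conditions on the moduli. Given a weighted homogeneous constructible subset $\mathcal{Y}$ of $\mathbb{A}^r$, defined over $\ZZ$, we construct a semigroup $\Gamma$ and a semimodule $\Delta$ such that a plane branch with semigroup $\Gamma$ has a fractional ideal with value set $\Delta$ if and only if its first $r$ moduli lie in $\mathcal{Y}$. This holds over algebraically closed fields of any characteristic. For complex branches, we deduce that $\VV(\OO)$ is not determined by the values of the K\"ahler differentials.
\end{abstract}

\section{Introduction}

The analytic classification of plane branches, proposed by Zariski in \cite{zariski}, was obtained by Hefez and Hernandes in \cite{HH} and extended to reduced curves in \cite{HR}. Besides the semigroup $\Gamma$, it uses one discrete invariant: the set $\Lambda$ of values of the K\"ahler differentials, which is the value set of a particular fractional ideal of the local ring $\OO$.

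Carvalho and Hernandes in \cite{CH} give an algorithm, based on Standard Bases, that computes the value set of any given fractional ideal. This leads to the inverse problem of describing the collection $\VV(\OO)$ of all the $\Gamma$-semimodules that occur, and to the question of what this collection says about the curve. Up to translation, $\VV(\OO)$ is finite, and its elements label the nonempty strata in the usual decomposition of the compactified Jacobian.

Piontkowski in \cite{piont} shows that every semimodule occurs when the branch has one Puiseux pair. He also gives combinatorial criteria for the characteristic exponents $(4,2q,s)$, $(6,8,s)$ and $(6,10,s)$. Gorsky, Mazin and Oblomkov (see \cite{GMO}) give such a criterion for the exponents $(nd,md,md+1)$. In all these cases $\VV(\OO)$ is a topological invariant.

For other exponents the strata need not be affine spaces, as Cherednik and Philipp found in \cite{CP}. Nevertheless, the total number of their points over a finite field depends only on the topological class, by results of Kivinen and Tsai (in \cite{KT}) and Oblomkov (in \cite{oblomkov}). Cherednik examines finer forms of topological invariance for some basic families in Section 3.2 of \cite{cherednik}.

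Our purpose is to prove that $\VV(\OO)$ is not a topological invariant, and that its dependence on the analytic type can be prescribed. The branches we consider have two Puiseux pairs. The terms between their two characteristic exponents give moduli $c_1,c_2,\ldots$, well defined up to $c_j\mapsto\zeta^jc_j$. For {\it any} constructible condition on $c_1,\ldots,c_r$ that is defined over $\ZZ$ and invariant under this action, we exhibit a topological class and a semimodule $\Delta$ for which the condition is equivalent to $\Delta\in\VV(\OO)$ throughout the class (Theorem \ref{main} and Corollary \ref{constructible}). As a consequence, $\VV(\OO)$ separates branches that have the same $\Gamma$ and the same $\Lambda$ (Corollary \ref{kahler}). The topological class necessarily depends on the condition, and we make no attempt to keep its multiplicity small.

Three ingredients come from earlier work. Solving the equations of a stratum one weight at a time is the method of \cite{GKM}, \cite{piont} and \cite{GMO}. A semimodule is regarded as a family of periodic paths in \cite{GMV}. The reduction of a polynomial system to elementary equations is the usual first step in universality theorems such as that of Mn\"ev \cite{mnev}.

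The paper has three further sections. Section 2 introduces $\VV(\OO)$ and the moduli $c_j$, and shows that terms after the last characteristic exponent do not affect $\VV(\OO)$. In Section 3 we construct a semimodule that belongs to $\VV(\OO)$ exactly when two polynomial congruences are solvable. In Section 4 we show that these congruences express every system of equations, and we compare $\VV(\OO)$ with $\Lambda$.

\section{Fractional Ideals and Their Values}

Let $\K$ be an arbitrary field. By a {\it plane branch} we mean a subring $\OO=\K[[x,y]]$ of $\K[[t]]$, with $x,y\in t\K[[t]]$, whose field of fractions is $\mathcal{Q}=\K((t))$. We write $v=\operatorname{ord}_t$, and we call a series {\it monic} if its first nonzero coefficient is $1$. A fractional ideal is a nonzero finitely generated $\OO$-submodule $\II$ of $\mathcal{Q}$. Its value set $v(\II)=\{v(h);\ h\in\II\setminus\{0\}\}$ is a semimodule over the semigroup $\Gamma=v(\OO)$.

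\begin{definition}
We set $\VV(\OO)=\{v(\II);\ \II\ \mbox{is a fractional ideal of}\ \OO\}$.
\end{definition}

Clearly $\VV(\OO)$ depends only on the $\K$-algebra $\OO$. The next result, which follows from a standard approximation argument, tells us where to look for analytic information.

\begin{proposition}\label{tail}
Suppose that $\K$ has characteristic zero and $\OO=\K[[t^N,y]]$. Let $\beta=\max\{v(y(\zeta t)-y(t));\ \zeta\in\overline{\K},\ \zeta^N=1,\ \zeta\neq1\}$ be the last characteristic exponent. If $v(y'-y)>\beta$, then $\VV(\K[[t^N,y']])=\VV(\OO)$.
\end{proposition}

\pf Let $E_w$ be the space of $\K((t^N))$-linear endomorphisms of $\mathcal{Q}$ that raise values by at least $w$. For $f\in E_w$ write $f(t^i)=f_it^{i+w}+\cdots$ and call $f_0+\cdots+f_{N-1}$ the {\it sum} of $f$.

If the sum is zero, then $f\equiv\eta y'-y'\eta$ modulo $E_{w+1}$ for some $\eta\in E_{w-\beta}$. This is a linear statement, so we may suppose that $\K$ contains the $N$-th roots of unity. Then $f\equiv\sum_{\zeta\neq1}a_\zeta t^w\sigma_\zeta$, where $a_\zeta\in\K$ and $\sigma_\zeta$ is the substitution $t\mapsto\zeta t$. We take $\eta=\sum_{\zeta\neq 1}a_\zeta t^w(\sigma_\zeta(y')-y')^{-1}\sigma_\zeta$.

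Let $\II$ be a fractional ideal of $\OO$. For every $w>0$, some element of $E_w$ has sum $1$ and preserves $\II$. To see this, take a $\K[[t^N]]$-basis of $\II$ formed by monic elements with distinct values modulo $N$, and let $a$ be the largest of these values. Send the element of value $a$ to a monic element of $\II$ of value $a+w$, and the others to zero.

Suppose that $Y\II\subseteq\II$, $g\in1+E_1$ and $f=g^{-1}Yg-y'\in E_w$ with $w>\beta$. This holds for $Y=y$, $g=1$ and $w=\beta+1$. Correcting $Y$ by an element of $E_w$ that preserves $\II$, we make the sum of $f$ zero. Replacing $g$ by $g(1+\eta)$, we then obtain $f\in E_{w+1}$. In the limit $g^{-1}Yg=y'$, so $g^{-1}\II$ is a fractional ideal of $\K[[t^N,y']]$ with value set $v(\II)$. The other inclusion follows by symmetry. \cqd

From now on $x$ and $y$ are monic, $v(x)=N$ and $v(y)=N+\delta$ with $\delta>0$. We put $\varphi=y/x$.

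\begin{definition}
A {\rm frame} is a family $(h_i)_{i\in\ZZ}$ of monic elements of $\mathcal{Q}$ with $v(h_i)=i$ and $h_{i+N}=xh_i$. Its {\rm coefficients} $\Phi(i,w)\in\K$ are defined by
$$\varphi h_i=\sum_{w\geq0}\Phi(i,w)h_{i+\delta+w}.$$
\end{definition}

Notice that $\Phi(i,0)=1$ and $\Phi(i+N,w)=\Phi(i,w)$.

A {\it height function} is an $N$-periodic function $H:\ZZ\to\mathbb{R}$ with $H(i+\delta)\leq H(i)+1$ for all $i$. It defines the set
$$\Delta_H=\{i\in\ZZ;\ i\geq N H(i)\},$$
which is closed under addition of $v(x)$ and $v(y)$.

\begin{lemma}\label{frames}
Let $H$ be a height function.

\noindent{\rm (a)} If $\Delta_H\in\VV(\OO)$, there is a frame such that $\Phi(i,w)\neq0$ and $\delta+w\leq N$ imply $H(i+\delta+w)<H(i)+3$.

\noindent{\rm (b)} If there is a frame such that $\Phi(i,w)\neq0$ implies $H(i+\delta+w)\leq H(i)+1$, then $\Delta_H\in\VV(\OO)$.
\end{lemma}

\pf (a) Let $v(\II)=\Delta_H$. For the least element $i$ of $\Delta_H$ in each class modulo $N$, choose a monic $h_i\in\II$ of value $i$. This determines a frame, and the expansion of an element of $\II$ in it involves only indices in $\Delta_H$. For such an $i$ we have $i<NH(i)+N$. If $\Phi(i,w)\neq0$, the expansion of $yh_i$ gives
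$$NH(i+\delta+w)\leq i+N+\delta+w<NH(i)+3N.$$

(b) The $\K[[x]]$-module generated by the $h_i$ with $i\in\Delta_H$ is finite and has value set $\Delta_H$. By hypothesis it is stable under $y$. \cqd

Now we describe our topological classes. Take integers $d\geq2$, $e\geq1$, $T\geq3$ and $0<s<ed$ with $\gcd(s,d)=1$, and put
\begin{equation}\label{class}
n=eT-1,\quad m=n+e,\quad \delta=ed,\quad N=nd=T\delta-d,\quad
\Gamma=\langle nd,\,md,\,nmd+s\rangle.
\end{equation}
A plane branch with semigroup $\Gamma$ is generated by monic elements $x,y$ of values $nd=N$ and $md=N+\delta$. We set
$$\psi=\varphi^T/x\qquad\mbox{and}\qquad\gamma=y^n/x^m.$$
Then $v(\psi)=d$, $v(\gamma)=0$ and
\begin{equation}\label{monomial}
\psi^e=\varphi\gamma,\qquad x=\psi^n\gamma^{-T},\qquad y=\psi^m\gamma^{-T-1}.
\end{equation}

\begin{proposition}\label{moduli}
For a plane branch with semigroup $\Gamma$ we have
\begin{equation}\label{gamma}
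\gamma=c(\psi)+\varepsilon,\qquad\varepsilon=\kappa t^s+\cdots,\quad\kappa\neq0,
\end{equation}
where $c(\tau)=1+c_1\tau+c_2\tau^2+\cdots$ is a polynomial of degree less than $s/d$. Every such polynomial occurs. Up to $c_j\mapsto\zeta^jc_j$ with $\zeta\in\K^*$, the sequence $(c_j)$ depends only on the $\K$-algebra $\OO$.
\end{proposition}

\pf Consider any plane branch generated by monic $x,y$ of values $nd,md$. By (\ref{monomial}), $\gamma\notin\K[[\psi]]$. So $\gamma=c(\psi)+\varepsilon$, where $s'=v(\varepsilon)$ is not divisible by $d$ and $\deg c<s'/d$. Let $f\in\K[[X]][Y]$ be the monic equation of the branch $(\tau^nc(\tau)^{-T},\tau^mc(\tau)^{-T-1})$. Its initial form for the weights $(n,m)$ is $Y^n-X^m$. Since $Tm-(T+1)n=1$, the series $f(\tau^nu^{-T},\tau^mu^{-T-1})$ equals $\tau^{nm}(u-c(\tau))$ times a unit of $\K[[\tau,u-1]]$. Hence $v(f(x,y))=nmd+s'$. Division by $f$ shows that this is the least value not divisible by $d$. If the semigroup is $\Gamma$, we get $s'=s$.

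Conversely, if $s'=s$, the elements $y^jf^k$ with $0\leq j<n$ and $0\leq k<d$ form a $\K[[x]]$-basis of $\OO$ with distinct values modulo $N$, so the semigroup is $\Gamma$. To obtain a given $c$, take $\psi=t^d$ and $\gamma=c(t^d)+t^s$ in (\ref{monomial}).

Finally, the only elements of $\Gamma$ below $N+2\delta$ are $0$, $N$ and $N+\delta$. So other choices of $t,x,y$ multiply $x$ and $y$ by constants and by units congruent to $1$ modulo $t^\delta$. As $\delta>s$, this only rescales the variable of $c$. \cqd

We call $c_1,\ldots,c_r$, for $r<s/d$, the {\it first $r$ moduli} of the branch.

\section{A Semimodule Associated to Two Congruences}

Fix an integer $M\geq1$ and subsets $S_1,S_2,S_3,S_4$ of $\{0,\ldots,M\}$ with $0\in S_1$, $M\in S_2$ and $0\notin S_2\cup S_4$.

\begin{definition}\label{solvable}
We say that $c\in1+\tau\K[\tau]$ is {\rm solvable} if there are polynomials $A_i=\sum_{\lambda\in S_i}\xi_{i,\lambda}\tau^\lambda\in\K[\tau]$, with $\xi_{1,0}\neq0$ and $\xi_{2,M}\neq0$, such that
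\begin{equation}\label{congr}
A_1c+A_3\equiv0\qquad\mbox{and}\qquad A_2A_3+A_4\equiv0\pmod{\tau^{M+1}}.
\end{equation}
\end{definition}

The goal of this section is the following result.

\begin{theorem}\label{machine}
There are a semigroup $\Gamma$ as in {\rm (\ref{class})}, with $s>Md$, and a set $\Delta\subset\ZZ$ with the following property. For every field $\K$ and every plane branch $\OO$ over $\K$ with semigroup $\Gamma$, we have $\Delta\in\VV(\OO)$ if and only if the polynomial $c$ in {\rm (\ref{gamma})} is solvable. The generators of $\Gamma$ are bounded by a polynomial in $M$.
\end{theorem}

The idea is to follow a frame under repeated multiplication by $\varphi$. By Lemma \ref{frames}, an element can only acquire multiples of elements that are not much higher than itself. We raise a few elements for a short time, so that each one acquires a multiple $\xi_{i,\lambda}$ of a chosen target. A raised element could also acquire multiples of the elements it passes on the way. To prevent this we attach to it a second one, its guard, which forces the first term acquired to be the one prescribed by $\varepsilon$. After $n$ steps the accumulated change must be multiplication by $\gamma$, and this gives (\ref{congr}).

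We begin with the construction. A {\it gate of type $i$} is a pair $(i,\lambda)$ with $\lambda\in S_i$. Let $g\geq2$ be the number of gates and put
$$d=2g+1,\qquad D=(M+1)d+3,\qquad s=(2M+2)d+1,$$
$$Z=2sd,\qquad e=2s(g+3),\qquad \delta=ed=(g+3)Z,\qquad T=400\,\delta.$$
These numbers define $n,m,N$ and $\Gamma$ by (\ref{class}), and they are polynomially bounded in $M$. We will use
\begin{equation}\label{ineq}
s\equiv1\ ({\rm mod}\ d),\qquad s-D<D-3,\qquad D+Md<s<D-1+(M+1)d,\qquad Z\geq10s.
\end{equation}

The {\it residue} of an integer is its remainder modulo $d$, taken in $\{0,\ldots,d-1\}$. Its {\it level} is
$$\lev(k)=\begin{cases}0&\mbox{if the residue is odd},\\ 2&\mbox{if the residue is }2,\\ 1&\mbox{if the residue is one of }0,4,6,\ldots,d-1.\end{cases}$$
An integer of level $1$ is {\it auxiliary} if its residue is neither $0$ nor $d-1$.

List the gates of type $1$, then a symbol $z'$, then the gates of types $2$, $3$, $4$ in this order, and finally a symbol $z''$. Give these $g+2$ items the {\it locations} $Z,2Z,\ldots,(g+2)Z$. We identify $z'$ and $z''$ with their locations.

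Each gate $(i,\lambda)$ has a {\it source} $p$ and a {\it target} $q$, given by the following table.
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
type & $p\,-$ location & $q-p$ & residues of $p$ and $q$\\
\hline
$1$ and $3$ & $d-1$ & $D+\lambda d$ & $d-1$ and $2$\\
$2$ & $0$ & $\lambda d-1$ & $0$ and $d-1$\\
$4$ & $0$ & $D-1+\lambda d$ & $0$ and $2$\\
\hline
\end{tabular}
\end{center}
Assign the residues $2,4,\ldots,d-1$ bijectively to the gates, giving $2$ to $(1,0)$ and $d-1$ to $(2,M)$. For each gate let $b$ be the largest integer $\leq q$ with the assigned residue, and call $a=b-s$ the {\it guard} of the gate. Then
$$p-s<a<p<b\leq q<p+s.$$
Each odd residue is the residue of exactly one guard. We have $b=q$ for the gates $(1,0)$ and $(2,M)$, and $b$ is auxiliary for the others.

Let $\Pi=N/T=\delta-d/T$, and let $\{\rho\}\in[0,\Pi)$ denote the remainder of $\rho\in\mathbb{R}$ modulo $\Pi$. Put $z(k)=z'$ if $\lev(k)=2$ and $z(k)=z''$ otherwise. The function
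$$H^0(k)=20\,\delta\lev(k)+10\{k-z(k)\}$$
is $N$-periodic. We write $H^0_k(\theta)=H^0(k+\theta\delta)$, we think of $\theta\in\ZZ$ as time, and we call $k+\theta d/T$ the {\it position} of $(k,\theta)$. Since $\delta\equiv d/T$ modulo $\Pi$,
$$H^0_k(\theta)=20\,\delta\lev(k)+10\{k+\theta d/T-z(k)\}.$$
So $H^0_k$ increases by $10d/T<1/2$ at each step, except that it drops when the position reaches $z(k)$ modulo $\Pi$.

We define an $N$-periodic function $H\geq H^0$, with the same notation $H_k(\theta)$, by setting for each gate
\begin{align*}
H_a(\theta)&=H^0_a(\theta)+\min\{\theta/2,\ H^0(p)-H^0(a)\}&&\mbox{for }0\leq\theta\leq T/2,\\
H_p(\theta)&=H^0_p(\theta)+\min\{\theta/2-T/8,\ H^0(q)-H^0(p)\}&&\mbox{for }T/4\leq\theta\leq T/2,
\end{align*}
and $H=H^0$ on all other classes modulo $N$. The modified classes are distinct, because the class of $k+\theta\delta$ determines the residue of $k$ and the position modulo $\Pi$. The two differences above lie between $0$ and $30\delta<T/8$. Therefore
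\begin{equation}\label{top}
H_a(\theta)=H^0_p(\theta)\ \ \mbox{for }T/4\leq\theta\leq T/2,\qquad H_p(T/2)=H^0_q(T/2).
\end{equation}
No $H_k$ increases by more than $1$ in one step, so $H$ is a height function. We take $\Delta=\Delta_H$.

Given a frame, put $h_k(\theta)=\varphi^{-\theta}h_{k+\theta\delta}$ and $U_\theta(k,k')=\Phi(k+\theta\delta,k'-k)$. The $U_\theta$ are upper unitriangular matrices indexed by $\ZZ$, and
\begin{equation}\label{step}
h_k(\theta)=\sum_{k'\geq k}U_\theta(k,k')h_{k'}(\theta+1).
\end{equation}
We call $k'-k$ the {\it weight} of the entry $(k,k')$. From $d=T\delta-N$ and $n\delta=eN$ we obtain
\begin{equation}\label{symm}
h_{k+d}(\theta)=\psi\,h_k(\theta+T),\qquad h_k(\theta)=\gamma\,h_k(\theta+n).
\end{equation}
In particular, if $\Psi=U_0U_1\cdots U_{T-1}$, then
\begin{equation}\label{psi}
\psi h_k=\sum_{k'\geq k}\Psi(k,k')h_{k'+d},\qquad \varphi h_k=\sum_{k'\geq k}U_0(k,k')h_{k'+\delta}.
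\end{equation}

Until the end of Proposition \ref{necessary} we suppose that $\Delta\in\VV(\OO)$ and fix a frame as in Lemma \ref{frames}(a). We only consider entries of weight at most $s$ with indices in $[0,\delta+3s]$. We say that $k$ is {\it near the drop} if $z(k)-2s\leq k<z(k)$.

\begin{lemma}\label{shape}
Let $k<k'$ and $\lev(k')\geq\max\{1,\lev(k)\}$.

\noindent{\rm (a)} If $\lev(k)=0$, then $\Psi(k,k')=0$ unless $k$ is a guard. For each gate there is $u\in\K$ such that $\Psi(a,k')=u\,\Psi(p,k')$ for all $k'>p$ of positive level.

\noindent{\rm (b)} If $k=p$ is a source and $\Psi(p,k')\neq0$, then either $\lev(k')<\lev(q)$, or $\lev(k')=\lev(q)$ and $k'\leq q$.

\noindent{\rm (c)} Suppose that $\lev(k)=1$ and $k$ is not a source. If $k$ is near the drop, then $\Psi(k,k')=0$ for $\lev(k')=2$. Otherwise $\Psi(k,k')$ is zero or a multiple of $\Psi(a,k')$ for a guard $a$ with $k<a<k'$.

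\noindent{\rm (d)} If $\lev(k)=2$ and $k$ is not near the drop, then $\Psi(k,k')$ is zero or a multiple of $\Psi(p,k')$ for a source $p$ with $k<p<k'$.
\end{lemma}

\pf The entry $\Psi(k,k')$ is a sum over paths from $k$ to $k'$. At each step $\theta=0,\ldots,T-1$ a path either stays where it is, with factor $1$, or jumps from $j$ to some $j'>j$, with factor $U_\theta(j,j')$. A jump with nonzero factor requires
\begin{equation}\label{jump}
H_{j'}(\theta+1)<H_j(\theta)+3.
\end{equation}
In our range of indices and times, $H_j=H^0_j$ unless $j$ is a guard or a source. Passing to a higher level increases $H^0$ by more than $10\delta$. Inside a level, $H^0_{j'}(\theta+1)>H_j^0(\theta)+10(j'-j)$ if $j$ is not near the drop. So the only possible jumps are the following:
\begin{itemize}
\item to a lower level;
\item inside a level, from an index near the drop;
\item from a guard $a$ to level $0$, or to an index $\leq p$ of level $1$;
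\item from a source $p$ to an index as described in (b).
\end{itemize}
Since $Z\geq10s$, a path of weight at most $s$ meets at most one gate or drop. This proves (b) and the vanishing statements. It also shows that the paths counted in (a), (c) and (d) must pass through $p$, $a$ and $p$, respectively.

In each of these three cases the path must leave the intermediate index at a step $\theta'\leq T/2$, so it must enter at a step $\theta<T/2$. We claim that every possible entry step $\theta<T/2$ precedes every possible exit step $\theta'$. The sum over paths then factors, which gives the three proportionality statements.

Put $B_j(\theta)=H_j(\theta)-H^0_j(\theta)$, a nondecreasing function on $[0,T/2]$. We apply (\ref{jump}).

In (a), a jump from $a$ to $p$ requires $B_p(\theta+1)<3$, and a jump from $p$ to a positive level requires $B_p(\theta')>7$.

In (c), a jump from $k$ to $a$ requires $B_a(\theta+1)<H^0(k)-H^0(a)+3$, and a jump from $a$ to level $1$ requires $B_a(\theta')>H^0(k)-H^0(a)+7$.

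In (d), the path enters $p$ from $k$ or from $a$, and both require $B_p(\theta+1)<H^0(k)-H^0(p)+3$. A jump from $p$ to level $2$ requires $B_p(\theta')>H^0(k)-H^0(p)+7$.

In all cases $\theta<\theta'$, as claimed. \cqd

\begin{proposition}\label{necessary}
If $\Delta\in\VV(\OO)$, then $c$ is solvable.
\end{proposition}

\pf For $0\leq k\leq2s$ and $k\leq k'\leq k+s$, let $\Omega(k,k')$ be the coefficient of $h_{k'+\delta}$ in $\psi^eh_k$. We compute it in two ways. By (\ref{psi}),
\begin{equation}\label{routes}
\Omega(k,k')=\sum_{k=k_0\leq k_1\leq\cdots\leq k_e=k'}\ \prod_{\nu=0}^{e-1}\Psi(k_\nu+\nu d,\ k_{\nu+1}+\nu d).
\end{equation}
We call a sequence with nonzero product a {\it route}, and its off-diagonal factors {\it moves}. A route passes the gates and the drops in the order of their locations.

On the other hand, $\psi^e=\varphi(c(\psi)+\varepsilon)$. For indices in $[0,3s]$, all nonzero off-diagonal entries of $\Psi$ and $U_0$ lower the level. Hence, if $\lev(k')\geq\lev(k)$,
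\begin{equation}\label{omega}
\Omega(k,k')=\begin{cases}c_\lambda&\mbox{if }k'-k=\lambda d\quad(c_0=1),\\ \kappa&\mbox{if }k'-k=s,\\ 0&\mbox{otherwise.}\end{cases}
\end{equation}

We first consider the guards. Let $w\leq s$ be the least weight of a nonzero entry of $\Psi$ from level $0$ to a positive level, with $w=s$ if there is none. Let $a$ be a guard with $\lev(a+w)>0$, and let $k$ be its residue. A route from $k$ to $k+w$ has a single move, and this move starts at $a$, the only guard with residue $k$. So $\Omega(k,k+w)=\Psi(a,a+w)$. By (\ref{omega}) we must have $w=s$, and $\Psi(a,b)=\kappa$ for every gate. Lemma \ref{shape}(a) now gives $u\neq0$ and
\begin{equation}\label{guarded}
\Psi(p,b)\neq0,\qquad\Psi(p,k')=0\ \mbox{ if }p<k'<b\mbox{ and }\lev(k')>0.
\end{equation}

Together with Lemma \ref{shape}, this leaves the following possibilities for the moves.
\begin{enumerate}
\item A move from level $0$ to a positive level has weight $s$.
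\item A move from level $1$ to level $2$ goes from the source to the target of a gate of type $1$, $3$ or $4$. Its weight is at least $D$.
\item Away from the drop, a move inside level $1$ starts at a source. For a gate of type $2$, it ends at the target or at an auxiliary index. For the other gates, it ends at an auxiliary index or has weight at least $D-3$. Indeed, a non-auxiliary index of level $1$ that is $\geq b$ is also $\geq q-3$.
\item Away from the drop, a move inside level $2$ has weight greater than $D$.
\end{enumerate}

Consider a route of weight at most $s$ from level $1$ to level $2$. By (1), it never visits level $0$. By (2) and (\ref{ineq}), it has exactly one move from level $1$ to level $2$, and its other moves have total weight at most $s-D<D-3$. All the gates precede $z''$, so the route cannot visit an auxiliary index. Thus, before reaching level $2$, it can only move from the source to the target of a gate of type $2$. After reaching level $2$, it can only move near $z'$.

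If it reaches level $2$ at a gate of type $3$ or $4$, it has already passed $z'$. Suppose that it reaches level $2$ at a gate of type $1$, with $k_\nu=j$. The routes from $j$ to $k'$ have weight at most $s-D$, so they also move only near $z'$. Therefore the sum over all the continuations of our route is $\Omega(j,k')=c_{(k'-j)/d}$.

For each gate $(i,\lambda)$ put $\xi_{i,\lambda}=\Psi(p,q)$, and form the polynomials $A_i$. The description above shows that, for $0\leq\lambda\leq M$,
$$\Omega(d-1,\ d-1+D+\lambda d)\qquad\mbox{and}\qquad\Omega(0,\ D-1+\lambda d)$$
are the coefficients of $\tau^\lambda$ in $A_1c+A_3$ and in $A_2A_3+A_4$, respectively. Their weights are less than $s$ and not divisible by $d$, so they vanish by (\ref{omega}). Finally, $\xi_{1,0}$ and $\xi_{2,M}$ are nonzero by (\ref{guarded}). \cqd

\begin{proposition}\label{sufficient}
If $c$ is solvable, then $\Delta\in\VV(\OO)$.
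\end{proposition}

\pf Fix a solution $(\xi_{i,\lambda})$. All the matrices in this proof are upper unitriangular, indexed by $\ZZ$, and satisfy $W(k+d,k'+d)=W(k,k')$. The sign $\equiv$ means equality in weights $\leq s$. A {\it $\psi$-basis} is a family $f=(f_k)_{k\in\ZZ}$ of monic elements with $v(f_k)=k$ and $f_{k+d}=\psi f_k$. Our matrices act on $\psi$-bases by $(Wf)_k=\sum W(k,k')f_{k'}$.

For a gate with coefficient $\xi$, put $(\mu,u)=(1,\kappa)$ if $b\neq q$, and $(\mu,u)=(0,\kappa/\xi)$ if $b=q$. The matrix $W$ of the gate is defined by
\begin{equation}\label{gate}
(Wf)_p=f_p+\mu f_b+\xi f_q,\qquad(Wf)_a=f_a+u(\mu f_b+\xi f_q),
\end{equation}
the rows with other residues being those of the identity. In weights $\leq s$, the only off-diagonal entry of row $a$ is $\kappa$, in weight $s$.

Let $W'$ be the product of the matrices of the gates of types $2,3,4$, and $W''$ the product for type $1$, both in the order of the locations. Let $G$ have the rows of the identity in level $2$. In its other rows, let $G(k,k+\lambda d)=c_\lambda$ and $G(k,k+s)=\kappa$, with all other entries zero. Finally, let $V\equiv(W')^{-1}G(W'')^{-1}$ have no entries of weight greater than $s$.

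{\it We claim that no nonzero entry of $V$ raises the level.} Let $\lev(k)=0$. Exactly one gate has a guard with the residue of $k$, and its entry $\kappa$ cancels the entry $\kappa$ of $G$. So row $k$ of $V$ has only the entries $c_\lambda$.

It remains to see that $W'$ and $G(W'')^{-1}$ agree in the columns of level $2$, in weights $\leq s$. By (\ref{ineq}), the off-diagonal entries of $W'$ in question are the coefficients of $\tau^\lambda$, $\lambda\leq M$, in $A_3$ for the rows of residue $d-1$, and in $A_2A_3+A_4$ for the rows of residue $0$. Those of $G(W'')^{-1}$ are the coefficients of $-cA_1$ for the rows of residue $d-1$; in the rows of residue $1$ the entries $\kappa$ cancel again. So the claim follows from (\ref{congr}).

Put $\widetilde{W}=W'VW''\equiv G$. {\it There is a $\psi$-basis $f$ such that}
\begin{equation}\label{closing}
(\widetilde{W}f)_k=\gamma f_k\qquad\mbox{whenever }\lev(k)\neq2.
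\end{equation}
In fact, by (\ref{gamma}), for any $\psi$-basis and any such $k$ the error is
$$(\widetilde{W}f)_k-\gamma f_k=\kappa f_{k+s}-\varepsilon f_k+\sum_{j>s}\widetilde{W}(k,k+j)f_{k+j},$$
and it has value greater than $k+s$. Suppose that it has value at least $k+w$ for all these $k$, with $w>s$. Replace each $f_k$ by $f_k+\eta_kf_{k+w-s}$, where $\eta_k\in\K$ depends only on the residue of $k$. Since $s\equiv1$ modulo $d$, the error changes by $\kappa(\eta_{k+1}-\eta_k)t^{k+w}+\cdots$. One residue is excluded, so the $d-1$ differences $\eta_{k+1}-\eta_k$ can be prescribed. Thus we can increase $w$ indefinitely, and (\ref{closing}) holds in the limit.

Now we build a frame. Write $\widetilde{W}=W_1\cdots W_{g+1}$, where the factors are the gates of $W'$, then $V$, then the gates of $W''$. Put $f^\nu=W_{\nu+1}\cdots W_{g+1}f$, so that $f^{\nu-1}=W_\nu f^\nu$, $f^0=\widetilde{W}f$ and $f^{g+1}=f$. For $(k,\theta)$ with position $\rho\in[z',z'+\Pi)$ we define $h_k(\theta)$ as follows. It equals $f^0_k$ at the beginning of this interval. As $\rho$ increases, it passes successively from $f_k^{\nu-1}$ to $f^\nu_k$ by these rules.
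\begin{itemize}
\item If $W_\nu=V$, the change occurs when $\rho$ reaches $z''$.
\item If $W_\nu$ belongs to a gate, only the residues of $p$ and $a$ are affected. For the residue of $p$, the change occurs when $\rho$ exceeds $p+d/2$. For the residue of $a$, we use $f_k^{\nu-1}$ up to $\rho=a+d/4$, then $f_k^{\nu-1}-uf^{\nu-1}_{k+p-a}$ up to $\rho=a+d/2$, and then $f^\nu_k$. For gates of type $1$ we add $\Pi$ to these three positions.
\end{itemize}
The first relation in (\ref{symm}) holds, since $(k+d,\theta)$ and $(k,\theta+T)$ have the same position. We extend the definition to all $\theta$ by the second relation. Put $h_k=h_k(0)$. Then (\ref{symm}) and (\ref{monomial}) give $h_{k+\theta\delta}=\varphi^\theta h_k(\theta)$ and $h_{k+N}=xh_k$, so $(h_k)$ is a frame.

By (\ref{step}) and Lemma \ref{frames}(b), it is enough to show that $h_k(\theta)-h_k(\theta+1)$ involves only elements $h_{k'}(\theta+1)$ with $H_{k'}(\theta+1)\leq H_k(\theta)+1$. Up to the symmetries (\ref{symm}), this difference vanishes except in three situations.

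At a gate, (\ref{gate}) gives
\begin{align*}
h_a(T/4)-h_a(T/4+1)&=u\,h_p(T/4+1),\\
h_a(T/2)-h_a(T/2+1)&=-u\,h_p(T/2+1),\\
h_p(T/2)-h_p(T/2+1)&=\mu\,h_b(T/2+1)+\xi\,h_q(T/2+1).
\end{align*}
The required inequalities follow from (\ref{top}) and $H^0_b\leq H^0_q$.

When the position reaches $z''$ and $\lev(k)\leq1$, the difference equals $\sum_{k<k'\leq k+s}V(k,k')h_{k'}(\theta+1)$, because the indices $k'>k$ have already made the change. By the claim, $\lev(k')\leq\lev(k)$. Here $H=H^0$, and $H_k(\theta)$ is within $10d/T$ of the bound $20\delta\lev(k)+10\Pi$ for its level. So the inequalities hold. For $\lev(k)=2$ nothing changes, since these rows of $V$ are those of the identity.

When the position reaches $z'$, the difference vanishes for $\lev(k)\neq2$ by (\ref{closing}). For $\lev(k)=2$ we have $H_k(\theta)+1\geq\max H$, and there is nothing to check. \cqd

Propositions \ref{necessary} and \ref{sufficient} prove Theorem \ref{machine}. The simplest case already shows that $\VV(\OO)$ is not a topological invariant.

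\begin{example}
Take $M=1$, $S_1=S_3=\{0\}$ and $S_2=S_4=\{1\}$. Then $c$ is solvable if and only if $c_1=0$. Here $d=9$, $s=37$, $e=518$, $z'=1332$ and $z''=3996$. We may take for $(a,p,b,q)$ the quadruples
$$(658,674,695,695),\qquad(1969,1998,2006,2006),$$
$$(2649,2672,2686,2693),\qquad(3317,3330,3354,3359).$$
The complex branches
$$(t^{9n},\ t^{9m}+t^{9m+37})\qquad\mbox{and}\qquad(t^{9n},\ t^{9m}+t^{9m+9}+t^{9m+37})$$
have semigroup $\Gamma$, with $c_1=0$ and $c_1=n$ respectively. So $\Delta$ is the value set of a fractional ideal of the first branch, but not of the second.
\end{example}

\section{Algebraic Conditions on the Moduli}

In this section we show that the congruences (\ref{congr}) can express any system of polynomial equations.

\begin{theorem}\label{main}
Let $F_1,\ldots,F_l\in\ZZ[X_1,\ldots,X_r,W_1,\ldots,W_{r'}]$. There are a semigroup $\Gamma$ as in {\rm (\ref{class})}, with $s>rd$, and a set $\Delta\subset\ZZ$ such that, for every field $\K$ and every plane branch $\OO$ over $\K$ with semigroup $\Gamma$, the following statements are equivalent.

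\noindent{\rm (a)} $\Delta$ is the value set of a fractional ideal of $\OO$.

\noindent{\rm (b)} There are $\zeta\in\K^*$ and $w\in\K^{r'}$ such that $F_i(\zeta c_1,\ldots,\zeta^rc_r,w)=0$ for all $i$, where $c_1,\ldots,c_r$ are the first $r$ moduli of $\OO$.
\end{theorem}

\pf By Theorem \ref{machine}, it is enough to find $M\geq r$ and $S_1,\ldots,S_4$ such that $c$ is solvable exactly when (b) holds.

Introducing unknowns for the intermediate results, we may suppose that the variables are $X_0=1,X_1,\ldots,X_r,X_{r+1},\ldots,X_\nu$ and that every equation is {\it elementary}, that is, of the form $X_i=0$ or $X_i=X_jX_k+X_{k'}$.

We first translate the system into conditions on a sequence $\alpha_0,\ldots,\alpha_L$ in $\K$ with $\alpha_0=1$. For finite sets $B,B'\subset\ZZ$ with $0\notin B'$, the {\it condition} $(B,B')$ says that the vector $(\alpha_\lambda)_{\lambda\in B}$ is a linear combination of the vectors $(\alpha_{\lambda-\rho})_{\lambda\in B}$ with $\rho\in B'$. All the indices that occur will lie in $[0,L]$.

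Reserve the indices $0,\ldots,\nu$ for the variables, and nine further consecutive indices for each equation of the second form. Let $L_0$ be the number of reserved indices and $L=2L_0$. We impose the conditions
$$(\{L_0+1,\ldots,2L_0\},\{1\})\qquad\mbox{and}\qquad(\{0\},\{-L_0-1\}).$$
Together they say that $\alpha_{L_0}\neq0$ and $\alpha_{L_0+i}=\zeta^{-i}\alpha_{L_0}$ for $0\leq i\leq L_0$, for some $\zeta\in\K^*$. Put $X_i=\zeta^i\alpha_i$ for $i<L_0$. Then $(\{i\},\emptyset)$ says that $X_i=0$, and $(\{i,L_0+i\},\{i-j\})$ says that $X_i=X_j$.

For an equation $X_i=X_jX_k+X_{k'}$ with reserved indices $i_0,\ldots,i_0+8$, we use conditions of these two kinds to impose
$$(X_{i_0},\ldots,X_{i_0+8})=(1,0,1,\ X_k,1,0,\ X_i,X_j,X_{k'}).$$
The condition $(\{i_0+6,i_0+7,i_0+8\},\{3,6\})$ then says that $(X_i,X_j,X_{k'})$ is a combination of $(X_k,1,0)$ and $(1,0,1)$, which is the given equation.

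In this way we obtain conditions $(B_1,B'_1),\ldots,(B_J,B_J')$, with $B_j\subseteq[0,L]$ and $B'_j\subseteq[-L,L]$. Statement (b) holds if and only if some sequence beginning with $1,c_1,\ldots,c_r$ satisfies all of them.

Now put $K=3L$, $R_j=3jK$ and $M=R_J+5K$, and define
\begin{align*}
S_1&=\{0\}\cup\{r+1,\ldots,M\},\\
S_2&=\{M-K,M\}\cup\textstyle\bigcup_{j=1}^J\big(R_j+(\{0\}\cup B'_j)\big),\\
S_3&=\{0,\ldots,L\}\cup\{K,4K\},\\
\Sigma&=\{M-K,M\}\cup\{R_j+K;\ 2\leq j\leq J\}\cup\textstyle\bigcup_{j=1}^J(R_j+B_j),\\
S_4&=\{1,\ldots,M\}\setminus\Sigma.
\end{align*}
Write $A_3=\sum\alpha_\lambda\tau^\lambda$ and $A_2=\sum\beta_\rho\tau^\rho$. There is a polynomial $A_1$ as in Definition \ref{solvable} satisfying the first congruence if and only if $\alpha_0\neq0$ and $\alpha_j=\alpha_0c_j$ for $j\leq r$. Dividing $A_1$, $A_3$ and $A_4$ by $\alpha_0$, we may suppose that $\alpha_0=1$.

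There is a polynomial $A_4$ satisfying the second congruence if and only if the coefficients of $A_2A_3$ in the degrees belonging to $\Sigma$ vanish. Because of the spacing of the $R_j$, these equations are
$$\beta_M+\alpha_K\beta_{M-K}=0,\qquad\beta_{M-K}+\alpha_{4K}\beta_{R_J}=0,$$
$$\alpha_K\beta_{R_j}+\alpha_{4K}\beta_{R_{j-1}}=0\qquad(2\leq j\leq J),$$
$$\beta_{R_j}\alpha_\lambda+\sum_{\rho\in B'_j}\beta_{R_j+\rho}\,\alpha_{\lambda-\rho}=0\qquad(\lambda\in B_j,\ 1\leq j\leq J).$$

If $\beta_M\neq0$, the first two lines show that $\alpha_K$, $\alpha_{4K}$ and all the $\beta_{R_j}$ are nonzero. The last line then gives the conditions $(B_j,B'_j)$.

Conversely, suppose that these conditions hold. Take $\alpha_K=\alpha_{4K}=\beta_M=1$, $\beta_{M-K}=-1$ and $\beta_{R_j}=(-1)^{J-j}$, and solve the last line for the $\beta_{R_j+\rho}$. Hence $c$ is solvable if and only if (b) holds. \cqd

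\begin{corollary}\label{constructible}
Let $\mathcal{Y}\subseteq\mathbb{A}^r$ be a constructible set defined over $\ZZ$ and stable under $(c_j)\mapsto(\zeta^jc_j)$. There are $\Gamma$ and $\Delta$ such that, for every plane branch $\OO$ with semigroup $\Gamma$ over an algebraically closed field $\K$,
$$\Delta\in\VV(\OO)\quad\Longleftrightarrow\quad(c_1,\ldots,c_r)\in\mathcal{Y}(\K).$$
Every point of $\K^r$ is the sequence of the first $r$ moduli of such a branch.
\end{corollary}

\pf The set $\mathcal{Y}$ is the projection of the solution set of a system over $\ZZ$. So we can apply Theorem \ref{main} and Proposition \ref{moduli}. \cqd

Finally, we compare $\VV(\OO)$ with the invariant used in the analytic classification. For a complex branch, the set of values of the K\"ahler differentials is
$$\Lambda=v\left(\OO\, t\frac{dx}{dt}+\OO\, t\frac{dy}{dt}\right)\supseteq\Gamma\setminus\{0\}.$$

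\begin{corollary}\label{kahler}
There are complex plane branches $\OO$ and $\OO'$ with the same semigroup and the same set $\Lambda$ such that $\VV(\OO)\neq\VV(\OO')$.
\end{corollary}

\pf Apply Theorem \ref{main} to the system $X_1=1$, $X_2^{2^k}=2$. By repeated squaring, it can be written with $O(k)$ variables and elementary equations. So $M$, the generators of $\Gamma$ and the conductor $\sigma$ of $\Gamma$ are bounded by polynomials in $k$. Fix $k$ with $2^k>\sigma^2$.

For $u\in\mathbb{C}$, let $\OO_u$ be given by (\ref{monomial}) with $\psi=t^d$ and $\gamma=1+t^d+ut^{2d}+t^s$. It has semigroup $\Gamma$, and $\Delta\in\VV(\OO_u)$ if and only if $u^{2^k}=2$.

The set $\Lambda$ of $\OO_u$ contains all integers $\geq\sigma$. Its other elements are the pivot columns of the matrix whose rows are the coefficients of $1,t,\ldots,t^{\sigma-1}$ in the series $x^iy^jt\,dx/dt$ and $x^iy^jt\,dy/dt$. The entries of this matrix lie in $\ZZ[u]$ and have degree less than $\sigma$. Take its pivot columns over $\mathbb{Q}(u)$ and a nonzero minor $P(u)$ that uses exactly these columns. Then $\deg P\leq\sigma^2$, and the pivots are the same for all $u$ with $P(u)\neq0$.

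A root $u_0$ of $u^{2^k}=2$ has degree $2^k>\sigma^2$ over $\mathbb{Q}$, so $P(u_0)\neq0$. We take $\OO=\OO_{u_0}$ and $\OO'=\OO_u$ with $u$ transcendental. \cqd

\begin{example}
The branches $(t^3,t^7)$ and $(t^3,t^7+t^8)$ have the same collection $\VV(\OO)$, by Proposition \ref{tail}. The form $3x\,dy-7y\,dx$ has value $11$ on the second branch, while $11\notin\Lambda=\langle3,7\rangle\setminus\{0\}$ for the first. Together with Corollary \ref{kahler}, this shows that neither of the analytic invariants $\VV(\OO)$ and $\Lambda$ determines the other.
\end{example}

\end{document}
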